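# Breakdown of Ohm's law for light in an ensemble of cold atoms of arbitrary density in a strong electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that light diffuses through a cloud of immobile two-level atoms in a static electric field, up to about $10^2$ atoms per cubic wavelength. We prove a lower bound on the transmission of such a cloud that holds at every density. In the strong-field limit, and for all but one field orientation at each resonance, it excludes an exponential decay with the thickness $L$ at almost every frequency. Near the $m=\pm1$ resonance it excludes diffusion as well: the frequency-averaged transmission cannot fall faster than $L^{-1/2}$. At finite field this persists up to a thickness proportional to the Stark splitting. For dilute clouds we obtain the transport mean free paths in closed form and find Lévy flights of index $3/2$, for which the exponent of the bound is attained.

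## I. Introduction

Immobile two-level atoms at random positions form one of the few three-dimensional media in which multiple scattering of light can be formulated without adjustable parameters. At low density the model reduces to radiative transfer [1]. With many atoms per cubic wavelength there is no small parameter, and most of what is known comes from simulations of samples a few wavelengths thick. These show no Anderson localization in the absence of external fields [2], whereas a strong magnetic field induces it [3].

Skipetrov and Sokolov examined the effect of a static electric field. They found no Anderson-localized quasimodes at the densities they could reach [4]. They then fitted computed excitation profiles and transmission coefficients with an anisotropic diffusion equation, and concluded that diffusion does not break down up to about $10^2$ atoms per cubic wavelength [5]. They left the transport mean free paths as an open problem, even for a dilute gas. Later work has added an approximate transport theory with longitudinal modes at zero field [6], simulations showing Ohm's law for vector dipoles in two dimensions [7], and evidence of localization in other electromagnetic media [8]. We know of no proof of a transport law for the model of Ref. [5] at high density.

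Does diffusion survive in thicker samples, at higher densities, and for other directions of the field? We show here that in a strong field it does not, and that it fails because transport is too fast. We prove an inequality for the average transmission that contains all orders of scattering, including interference and near-field coupling, and places no restriction on the density. We also solve the dilute problem, which displays the mechanism: the coupling of one polarization to the resonant transition vanishes along certain directions of propagation.

Anomalous transport caused by zeros of a scattering rate is a known idea. It occurs in the random-dimer model and at the Brewster angle of layered media [9], and has been developed for electrons under the name of nodal scattering [10,11]. The closest work is that of Huang *et al.* [11], who obtain superdiffusion, including a conductance proportional to $L^{-1/2}$, from protected nodes of a hybridization. Our main tool is a logarithmic sum rule of the Bode–Fano–Rozanov type [12,13]. What we add is the identification of such nodes in the Stark problem, and a two-variable form of the sum rule that turns them into a nonperturbative bound at finite field. The resulting Lévy flights need neither the frequency redistribution of hot vapors nor an engineered structure [14].

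## II. The model

We use the model of Ref. [5]. The $N$ atoms occupy distinct random points $\mathbf r_j$ of a cylinder $0<z<L$ of radius $R$, with uniform mean density $\rho$. Each has a $J_g=0\to J_e=1$ transition of width $\Gamma_0$ and wave number $k_0$. We define
$$
\ell_0=\frac{k_0^2}{6\pi\rho},\qquad b=\frac{L}{\ell_0}. \tag{1}
$$
At high density $\ell_0$ is only a measure of $\rho$, not a mean free path.

The static field points along a unit vector $\mathbf e$ at an angle $\beta\in[0,\pi/2]$ to the $z$ axis. It separates the $m=0$ ($\pi$) transition from the $m=\pm1$ ($\sigma$) transitions by a frequency $\Delta$. The detunings of the light from these transitions are $\delta_\pi$ and $\delta_\sigma=\delta_\pi+\Delta$. They can be set independently through the laser frequency and the field strength. With the projectors $\Pi_\pi=\mathbf{ee}$ and $\Pi_\sigma=1-\mathbf{ee}$ acting on each atom, the linear response is governed by the $3N\times3N$ resolvent
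$$
\mathcal R=\left[\delta_\sigma\Pi_\sigma+\delta_\pi\Pi_\pi+\tfrac12\Gamma_0G\right]^{-1}, \tag{2}
$$
where $G$ is the zero-field Green's matrix of Appendix A. As usual for quasiresonant light, all propagation phases are evaluated at $k_0$.

The *strong-field limit at the $\sigma$ resonance* is $|\Delta|\to\infty$ at fixed $\delta_\sigma$. It restricts the matrix in brackets to the $\sigma$ dipoles. The limit at the $\pi$ resonance is defined likewise.

For a direction of propagation $\mathbf n$, let $\mu=\mathbf n\cdot\mathbf e$. The ordinary polarization $\mathbf u_o$ is perpendicular to $\mathbf n$ and $\mathbf e$. The extraordinary polarization $\mathbf u_e=\mathbf u_o\times\mathbf n$ satisfies
$$
|\Pi_\sigma\mathbf u_e|^2=\mu^2,\qquad|\Pi_\pi\mathbf u_e|^2=1-\mu^2. \tag{3}
$$
It therefore decouples from the $\sigma$ dipoles on the whole circle $\mu=0$, and from the $\pi$ dipoles at the two points $\mu=\pm1$.

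We study the fraction $T=T_o+T_e$ of power transmitted by a slab ($R\to\infty$) under isotropic, unpolarized illumination from the left. This is the Landauer conductance per channel. The two terms correspond to the two incident polarizations, and each equals $1/2$ without atoms. Angular brackets denote the average over atomic positions. Diffusion theory, with or without extrapolation lengths, implies $\langle T\rangle\le\mathcal L/L$ for some length $\mathcal L$ independent of $L$. Anderson localization would give an exponential decay.

## III. Average population of excited states in a dilute medium

We begin with $\rho/k_0^3\to0$ and use the radiative transfer (ladder) approximation for polarized light. The derivations are in Appendix B. The proof in Sec. IV does not depend on this section.

Let $\ell_\nu=\ell_0(1+4\delta_\nu^2/\Gamma_0^2)$ for $\nu=\sigma,\pi$. The extinction coefficients are
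$$
\kappa_o=\frac1{\ell_\sigma},\qquad\kappa_e=\frac{\mu^2}{\ell_\sigma}+\frac{1-\mu^2}{\ell_\pi}. \tag{4}
$$
A slab much thicker than both $\ell_\sigma$ and $\ell_\pi$ has a linear population profile and $\langle T\rangle\simeq4(\ell_\parallel^*\cos^2\beta+\ell_\perp^*\sin^2\beta)/3L$. The transport mean free paths along and across the *field* are
$$
\ell_\parallel^*=\frac{\ell_\sigma}2+\frac{3\ell_\pi}{2}\,\frac{1-h}{s},\qquad
\ell_\perp^*=\frac{\ell_\sigma}2+\frac{3\ell_\pi}{4}\left(h-\frac{1-h}{s}\right). \tag{5}
$$
Here $s=\ell_\pi/\ell_\sigma-1$ and $h=\arctan(\sqrt s)/\sqrt s$, continued analytically to $-1<s\le0$. Equation (5) answers the dilute-gas question of Ref. [5] for every field and frequency. For $\delta_\sigma=0$ and $|\Delta|\gg\Gamma_0$ it gives
$$
\ell_\parallel^*\simeq2\ell_0,\qquad\ell_\perp^*\simeq\frac{3\pi}{4}\frac{|\Delta|}{\Gamma_0}\,\ell_0. \tag{6}
$$
Thus $\ell_\perp^*$ has no finite strong-field limit.

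The divergence comes from rare long flights. A $\sigma$ dipole emits an extraordinary photon with probability proportional to $\mu^2d\mu$, and the photon travels a distance of order $\ell_\sigma/\mu^2$. Flights longer than $r$ therefore have probability proportional to $r^{-3/2}$, up to the cutoff $\ell_\pi$.

In the strong-field limit, one scattering event multiplies a slow population mode of wave vector $\mathbf q$ by
$$
\Lambda(\mathbf q)\simeq1-\frac{3C_0}{8\sqrt2}(q_\perp\ell_\sigma)^{3/2},\qquad
C_0=\int_{-\pi/2}^{\pi/2}\cos^{3/2}\!\varphi\,d\varphi\simeq1.748, \tag{7}
$$
where $q_\perp=|\Pi_\sigma\mathbf q|$. This describes Lévy flights of index $3/2$ across the field. For $\beta\ne0$, the continuum limit of this random walk gives the average population
$$
P(z)=\frac1{B(\frac34,\frac34)}\int_{z/L}^1\frac{du}{[u(1-u)]^{1/4}}, \tag{8}
$$
where $B$ is Euler's beta function and $P=1$ corresponds to illumination from both sides. The profile is not linear: it vanishes as $(L-z)^{3/4}$ near the exit.

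The scaling of the transmission can be found without the continuum limit. For $L\gg\ell_\sigma$,
$$
T_{\rm coh}\le\langle T\rangle\le[4+o(1)]\,T_{\rm coh},\qquad
T_{\rm coh}\simeq\frac{C_0\sin^{3/2}\beta}{2\sqrt\pi}\sqrt{\frac{\ell_\sigma}{L}}, \tag{9}
$$
where $T_{\rm coh}$ is the unscattered part. The profile (8) fixes the prefactor:
$$
\langle T\rangle\simeq\frac{\pi\sqrt2}{B(\frac34,\frac34)}\,T_{\rm coh}\simeq1.29\,\sin^{3/2}\!\beta\,\sqrt{\frac{\ell_\sigma}{L}}. \tag{10}
$$
The ratio $\langle T\rangle/T_{\rm coh}$ tends to $2.62$, so about 62% of the anomalous flux is scattered light.

In the strong-field limit at the $\pi$ resonance, ordinary waves do not interact with the atoms and only $T_e$ is of interest. It obeys
$$
\langle T_e\rangle\le\frac{\ell_\pi}{L}\left[\cos^2\!\beta\,\ln\frac L{\ell_\pi}+O(1)\right]. \tag{11}
$$

## IV. Average transmission at arbitrary density

In a dense cloud the picture of independent flights is lost, because interactions shift and reshape the resonances. However, they cannot raise the frequency-integrated optical depth of a beam above its value for independent atoms. This is enough to control the transmission.

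Let $\delta_\sigma$ and $\delta_\pi$ run over any two intervals, of widths $W_\sigma$ and $W_\pi$, and denote the average over them by an overbar. Our main result, proved in Appendix C, is that for all $\rho$, $L$ and $\beta$,
$$
\overline{\langle T\rangle}\ \ge\ \overline{\langle T_e\rangle}\ \ge\ F(X_\sigma,X_\pi),\qquad X_\nu=\frac{\pi\Gamma_0b}{2W_\nu}, \tag{12}
$$
where
$$
F(X_\sigma,X_\pi)=\frac1{2\pi}\int_{n_z>0}d\Omega\;n_z\exp\left[-\frac{\left(|\mu|\sqrt{X_\sigma}+\sqrt{1-\mu^2}\sqrt{X_\pi}\right)^2}{n_z}\right]. \tag{13}
$$
In the strong-field limit at one resonance, Eq. (12) holds with the $X$ of the other resonance set to zero. The remaining detuning may then be averaged over *any* measurable set of finite positive measure $W$.

The proof makes no approximation beyond the model of Sec. II. It uses only the mean density, so the atomic positions may be correlated in any way. We now draw three consequences from it.

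First, consider the strong-field limit at the $\sigma$ resonance. Equation (12) gives
$$
\liminf_{L\to\infty}\sqrt{\frac L{\ell_0}}\;\overline{\langle T\rangle}\ \ge\ \frac{C_0}{\pi\sqrt2}\,\sin^{3/2}\!\beta\,\sqrt{\frac W{\Gamma_0}}, \tag{14}
$$
with $C_0/(\pi\sqrt2)\simeq0.393$. The frequency average can be removed. Suppose that $\beta\neq0$ and that $\sqrt L\langle T\rangle\to0$ on a set of detunings of positive measure. Along a sequence $L\to\infty$, Egorov's theorem gives a subset of finite positive measure on which the convergence is uniform. Averaging over that subset contradicts Eq. (14).

Hence, *at every density and for every $\beta\ne0$, the detunings at which $\langle T\rangle=o(L^{-1/2})$ form a set of measure zero.* Ohm's law and exponential decay both fail at almost every frequency.

The exponent cannot be improved uniformly in density, since Eq. (9) shows that a dilute gas attains it. For the window $|\delta_\sigma|<\Gamma_0/2$, the dilute result (10) exceeds the general bound (14) by a factor of less than four.

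Second, in the strong-field limit at the $\pi$ resonance,
$$
\liminf_{L\to\infty}\frac L{\ell_0}\,\overline{\langle T_e\rangle}\ \ge\ \frac{W}{\pi\Gamma_0}\cos^2\beta. \tag{15}
$$
By the same argument, *at every density and for every $\beta\ne\pi/2$, the detunings at which $\langle T_e\rangle=o(1/L)$ form a set of measure zero.* No frequency band, however narrow, becomes insulating when the density is raised. By Eq. (11), this bound is sharp up to a logarithm.

The same limiting model describes the $m=0$ line in a strong magnetic field, where simulations find no localization [3,4]. There is no conflict with the localization found on the $m=\pm1$ Zeeman lines. A single circular dipole couples to its bright polarization with weight $(1+\mu^2)/2$, which has no zero.

Third, consider finite fields. Let $\delta_\sigma$ cover a fixed interval of width $W$, and let $-2\Delta_0\le\delta_\pi\le-\Delta_0$ with $\Delta_0\ge W$. For large $\Delta_0$, the Stark splitting then spans about one octave. For $\beta\ne0$ there is a constant $c(\beta)>0$, independent of density, such that
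$$
\overline{\langle T\rangle}\ \ge\ c(\beta)\sqrt{\frac{2W\ell_0}{\pi\Gamma_0L}}
\qquad\text{for}\qquad
\frac{2W}{\pi\Gamma_0}\le\frac L{\ell_0}\le\frac{2\Delta_0}{\pi\Gamma_0}. \tag{16}
$$
If $\langle T\rangle\le\mathcal L/L$ holds throughout this range of parameters, the largest thickness in Eq. (16) forces
$$
\mathcal L\ \ge\ \frac{2c(\beta)}{\pi}\,\frac{\sqrt{W\Delta_0}}{\Gamma_0}\,\ell_0. \tag{17}
$$
At any density, therefore, a diffusive description requires a transport length that grows without bound with the field, although the light stays resonant.

These results do not contradict the data of Ref. [5]. That work probed the $\sigma$ resonance at $\beta=0$ and the $\pi$ resonance at $\beta=\pi/2$. These are exactly the orientations for which the right-hand sides of Eqs. (14) and (15) vanish. The long flights then run parallel to the slab and appear mainly as lateral leakage. This agrees qualitatively with the finding there that the fitted lateral mean free path exceeded the longitudinal one in both geometries.

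The simulated samples were also thin. For $\rho/k_0^3=0.15$, $W=\Gamma_0$ and $\beta=\pi/2$, the asymptotic bound (14) is $0.23/\sqrt{k_0L}$. It overtakes $4\ell^*/3L$ with $k_0\ell^*=2$ near $k_0L=130$, whereas the transmission in Ref. [5] was computed for $k_0L\le10$.

## V. Conclusions

We have bounded the transmission of a cloud of atoms in a static electric field at arbitrary density. In the strong-field limit and for generic orientation, the frequency-averaged transmission decays no faster than $L^{-1/2}$ at the $\sigma$ resonance, and no faster than $1/L$ for the interacting polarization at the $\pi$ resonance. The absence of an insulating regime, previously inferred from small samples, thus holds at all densities. The absence of any other breakdown of diffusion does not hold.

The results have three limitations. The bound is obtained from the forward-scattered amplitude, so it determines neither the shape of individual quasimodes nor the population profile of a dense cloud. We have a matching upper bound only within radiative transfer. Finally, Eq. (12) does not decide what happens in a dense cloud when $L\to\infty$ at fixed finite $\Delta$. In a dilute cloud, diffusion returns for $L\gg\ell_0\Delta^2/\Gamma_0^2$, which suggests that for uncorrelated atoms the range in Eq. (16) is not optimal.

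A direct test would be to measure the transmission of diffuse light at the $\sigma$ resonance while rotating the field from the normal into the plane of the slab.

## Appendix A: Scattering operator of the atomic ensemble

In Cartesian components, $G$ has $3\times3$ blocks $G_{jj}=i$ and $G_{jl}=g(\mathbf r_j-\mathbf r_l)$, where, with $x=k_0r$,
$$
g(\mathbf r)=\frac{3e^{ix}}{2x}\left[\left(1+\frac ix-\frac1{x^2}\right)-\left(1+\frac{3i}x-\frac3{x^2}\right)\hat{\mathbf r}\hat{\mathbf r}\right]. \tag{A1}
$$
The matrix $G$ is symmetric. With $p_{\mathbf n}=1-\mathbf{nn}$, one has for all $j,l$ the standard identity
$$
\operatorname{Im}G_{jl}=\frac3{8\pi}\int d\Omega\;p_{\mathbf n}\,e^{ik_0\mathbf n\cdot(\mathbf r_j-\mathbf r_l)}. \tag{A2}
$$

An incident beam is specified by a transverse angular spectrum $\mathbf a(\mathbf n)$, with power $\|\mathbf a\|^2=\int d\Omega\,|\mathbf a|^2$. Its field and its coupling to the atoms are
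$$
\mathbf E_{\rm in}(\mathbf r)=\int d\Omega\;\mathbf a(\mathbf n)e^{ik_0\mathbf n\cdot\mathbf r},\qquad
(M\mathbf a)_j=\sqrt{\frac{3\Gamma_0}{8\pi}}\,\mathbf E_{\rm in}(\mathbf r_j). \tag{A3}
$$
Equation (A2) states that $MM^\dagger=\Gamma_0\operatorname{Im}G$. This matrix is positive definite. Indeed, point dipoles with no far field have no field away from their positions, by Rellich's lemma and analyticity, so their moments vanish. It follows that $\mathcal R$ exists whenever $\operatorname{Im}\delta_\sigma\ge0$ and $\operatorname{Im}\delta_\pi\ge0$.

The scattered field is $\sum_jg(\mathbf r-\mathbf r_j)\mathbf d_j$, with $\mathbf d=-\tfrac12\Gamma_0\mathcal R\mathbf E_{\rm in}$. The outgoing part of $\mathbf E_{\rm in}$ at large distance is $2\pi e^{ik_0r}\mathbf a(\hat{\mathbf r})/(ik_0r)$. Adding the two gives the outgoing spectrum $S\mathbf a$, where $S$ has the usual resonant form [15]
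$$
S=1-iM^\dagger\mathcal RM. \tag{A4}
$$
For real detunings $\mathcal R^\dagger-\mathcal R=i\mathcal R^\dagger MM^\dagger\mathcal R$, and hence $S^\dagger S=1$. In the strong-field limit at resonance $\nu$, block inversion gives the same formulas on the range of $\Pi_\nu$, with $G\to\Pi_\nu G\Pi_\nu$ and $M\to\Pi_\nu M$.

To define $T$ precisely, divide the hemisphere $n_z>0$ into small cells $C$. For each cell and each polarization $\alpha=o,e$, take the normalized beam supported in $C$,
$$
\mathbf a_{C\alpha}=\sqrt{\frac{n_z}{2\pi w_C}}\;\mathbf u_\alpha,\qquad w_C=\frac1{2\pi}\int_Cd\Omega\;n_z. \tag{A5}
$$
Isotropic illumination is the incoherent mixture of these beams with weights $w_C$, so that
$$
T_\alpha=\sum_Cw_C\int_{n_z>0}d\Omega\;|S\mathbf a_{C\alpha}|^2. \tag{A6}
$$
After averaging over positions, we first let $R\to\infty$, so that no light bypasses the sample, and then shrink the cells. The bounds below are uniform in $R$. We need not assume that these limits exist: since $0\le T\le1$, the reverse Fatou lemma carries the bounds over to the upper limits along any sequences.

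## Appendix B: Solution of the radiative transfer equation

The dimensionless polarizability is $A=\sum_\nu A_\nu\Pi_\nu$, with $A_\nu=-\Gamma_0/(2\delta_\nu+i\Gamma_0)$. It satisfies $\operatorname{Im}A_\nu=|A_\nu|^2=\ell_0/\ell_\nu$. The transverse coherence matrix $J(\mathbf r,\mathbf n)$ obeys
$$
\ell_0\,\mathbf n\cdot\nabla J=\frac i2\left(A_{\mathbf n}J-JA_{\mathbf n}^\dagger\right)+p_{\mathbf n}Qp_{\mathbf n},\qquad
Q=\frac3{8\pi}A\left(\int d\Omega\,J\right)A^\dagger. \tag{B1}
$$
Here $A_{\mathbf n}=p_{\mathbf n}Ap_{\mathbf n}$ is diagonal in the basis $\mathbf u_o,\mathbf u_e$, which gives Eq. (4). The population is proportional to $\operatorname{tr}Q$. The incident light is $J=p_{\mathbf n}$ and carries a flux $2\pi$.

The uniform function $J=p_{\mathbf n}$ solves Eq. (B1). For any constant vector $\mathbf v$, so does
$$
J=-(\mathbf v\cdot\mathbf r)\,p_{\mathbf n}+(\mathbf v\cdot\mathbf n)\sum_\alpha\frac{\mathbf u_\alpha\mathbf u_\alpha}{\kappa_\alpha}, \tag{B2}
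$$
because the second term is odd in $\mathbf n$ and does not contribute to $Q$. Writing the normalized flux $(2\pi)^{-1}\int d\Omega\,\mathbf n\operatorname{tr}J$ as $\tfrac43\ell^*\mathbf v$, we find
$$
\ell^*=\frac3{8\pi}\int d\Omega\;\mathbf{nn}\left(\frac1{\kappa_o}+\frac1{\kappa_e}\right). \tag{B3}
$$
Equation (5) follows from $\kappa_e=(1+s\mu^2)/\ell_\pi$ and $\int_0^1d\mu/(1+s\mu^2)=h$. Related angular integrals for scalar anisotropic media appear in Ref. [16].

For the slab we use a variant of the classical $K$ integral [17]. Fix $\alpha$ and $n_z>0$, and put $f_\pm(z)=J_{\alpha\alpha}(z,\pm\mathbf n)$. The source in Eq. (B1) is even in $\mathbf n$, so
$$
n_z\,\partial_z(f_++f_-)=-\kappa_\alpha(f_+-f_-). \tag{B4}
$$
The boundary conditions are $f_+(0)=1$ and $f_-(L)=0$.

Illumination from the right is the inversion image of illumination from the left, and the two together give the uniform solution. Therefore $f_-(0)=1-\tau_\alpha$, where $\tau_\alpha=f_+(L)$. The total flux does not depend on $z$, so integrating Eq. (B4) over the slab gives
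$$
\langle T\rangle=\frac1\pi\sum_\alpha\int_{n_z>0}d\Omega\;n_z\frac{1-\tau_\alpha}{x_\alpha},\qquad x_\alpha=\frac{\kappa_\alpha L}{n_z}. \tag{B5}
$$
Since the source is nonnegative, $\tau_\alpha\ge e^{-x_\alpha}$. The unscattered part is $T_{\rm coh}=(2\pi)^{-1}\sum_\alpha\int_{n_z>0}d\Omega\,n_ze^{-x_\alpha}$.

In the strong-field limit at the $\sigma$ resonance, the ordinary term of Eq. (B5) is $O(1/L)$. In the extraordinary term we use $d\Omega=d\mu\,d\varphi$ and
$$
n_z=\mu\cos\beta+\sqrt{1-\mu^2}\,\sin\beta\cos\varphi, \tag{B6}
$$
and substitute $\mu=y\sqrt{\ell_\sigma/L}$. The integrand is dominated by $\min(1,y^{-2})$, so we may replace $n_z$ by $\sin\beta\cos\varphi$ as $L\to\infty$. Equation (9) then follows from
$$
\int_{-\infty}^\infty e^{-y^2}dy=\sqrt\pi,\qquad\int_{-\infty}^\infty\frac{1-e^{-\eta y^2}}{y^2}\,dy=2\sqrt{\pi\eta}, \tag{B7}
$$
with $\eta=1$.

At the $\pi$ resonance the extraordinary flux is conserved separately, and Eq. (B5) holds for $T_e$ with the term $\alpha=e$ alone. Its integrand is at most $n_z\min[1,n_z\ell_\pi/(L\sin^2\theta)]$, where $\cos\theta=\mu$. Integration gives Eq. (11), with the logarithm coming from small $\theta$.

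To obtain Eq. (7), set $A=A_\sigma\Pi_\sigma$, Fourier transform Eq. (B1), and eliminate $J$. This defines a map $\mathcal K_{\mathbf q}$ on the $2\times2$ matrices $Q$. The map $\mathcal K_0$ preserves the trace, fixes $\Pi_\sigma$, and sends nonzero positive matrices to positive definite ones. By the Perron–Frobenius theorem, its eigenvalue 1 is simple and dominant. First-order perturbation theory gives
$$
\Lambda\simeq\tfrac12\operatorname{tr}\mathcal K_{\mathbf q}\Pi_\sigma
=\frac3{16\pi}\int d\Omega\left[\frac1{1+i\zeta}+\frac{\mu^4}{\mu^2+i\zeta}\right]
=1-\frac3{16\pi}\int d\Omega\left[\frac{\zeta^2}{1+\zeta^2}+\frac{\mu^2\zeta^2}{\mu^4+\zeta^2}\right], \tag{B8}
$$
where $\zeta=\ell_\sigma\mathbf q\cdot\mathbf n$. The last term dominates at small $q$. Its integral over $\mu$ is asymptotically $\pi|\zeta|^{3/2}/\sqrt2$, with $\zeta$ evaluated at $\mu=0$. Integration over $\varphi$ yields Eq. (7).

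Isotropic illumination is equivalent to filling the half-space $z<0$ with atoms held at $P=1$. In the continuum limit, $P(z)$ is thus the probability that a symmetric stable process of index $3/2$ started at $z$ leaves the slab on the left. For index $a$, this probability is the regularized incomplete beta function $I_{1-z/L}(a/2,a/2)$ [18], which gives Eq. (8). The same type of profile occurs in Lévy-walk models of heat conduction [19].

Finally, integrate Eq. (B1) along an extraordinary ray with $Q=P(z)\operatorname{Im}A$. An integration by parts shows that $\tau_e$ is the mean of $e^{-x_e\eta}$ over $\eta\in(0,1)$ with density $[\eta(1-\eta)]^{-1/4}/B(\frac34,\frac34)$. By Eqs. (B5) and (B7), $\langle T\rangle/T_{\rm coh}$ tends to four times the mean of $\sqrt\eta$, which is $4B(\frac54,\frac34)/B(\frac34,\frac34)$. Since $4B(\frac54,\frac34)=\pi\sqrt2$, this is Eq. (10).

## Appendix C: Proof of the lower bound on transmission

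*Sum rule.* Fix the atomic positions and a normalized beam $\mathbf a$. Define
$$
t=\mathbf a^\dagger S\mathbf a,\qquad U=-\ln|t|^2,\qquad\gamma_\nu=\|\Pi_\nu M\mathbf a\|^2. \tag{C1}
$$
For real detunings $|t|\le1$, so $U\ge0$. Consider a line $\delta_\nu=\delta_\nu^0+v_\nu\xi$ with real $\delta_\nu^0$ and $v_\sigma,v_\pi>0$. By Appendix A, $t$ is a rational function of $\xi$ with no poles for $\operatorname{Im}\xi\ge0$. At large $\xi$, Eqs. (2) and (A4) give
$$
t=1-\frac{i\gamma}\xi+O(\xi^{-2}),\qquad\gamma=\frac{\gamma_\sigma}{v_\sigma}+\frac{\gamma_\pi}{v_\pi}. \tag{C2}
$$
The interaction matrix $G$ does not enter $\gamma$.

Write $t=\prod_l(\xi-z_l)/(\xi-p_l)$ with $\operatorname{Im}p_l<0$. Comparison with Eq. (C2) gives $\sum_l(z_l-p_l)=i\gamma$. We use the elementary integral
$$
\lim_{Y\to\infty}\int_{-Y}^Y\ln\left|\frac{\xi-p}{\xi-z}\right|^2d\xi=2\pi\left(|\operatorname{Im}p|-|\operatorname{Im}z|\right),
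$$
together with $|\operatorname{Im}p_l|-|\operatorname{Im}z_l|\le\operatorname{Im}(z_l-p_l)$. Summing over $l$ gives, for every configuration,
$$
\int_{-\infty}^\infty U\,d\xi\ \le\ 2\pi\left(\frac{\gamma_\sigma}{v_\sigma}+\frac{\gamma_\pi}{v_\pi}\right). \tag{C3}
$$
In the strong-field limit the same argument gives $\int U\,d\delta_\nu\le2\pi\gamma_\nu$. These are algebraic properties of the finite matrix (2). The model needs to be physically accurate only in the window over which we eventually average.

*Average over positions.* Let $\mathbf a$ be supported in $n_z>0$, where $d\Omega=dn_x\,dn_y/n_z$. Parseval's identity gives, in every plane $z=\text{const}$,
$$
\int dx\,dy\;|\Pi_\nu\mathbf E_{\rm in}|^2=\frac{4\pi^2}{k_0^2}\int d\Omega\,\frac{|\Pi_\nu\mathbf a|^2}{n_z}.
$$
By Eq. (A3), $\langle\gamma_\nu\rangle$ is $3\Gamma_0\rho/8\pi$ times the integral of $|\Pi_\nu\mathbf E_{\rm in}|^2$ over the cylinder. Extending this integral to the infinite slab gives, for every $R$,
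$$
2\pi\langle\gamma_\nu\rangle\le W_\nu X_\nu m_\nu,\qquad m_\nu=\int d\Omega\,\frac{|\Pi_\nu\mathbf a|^2}{n_z}. \tag{C4}
$$

*Average over detunings.* Let $(\delta_\sigma^-,\delta_\pi^-)$ be the lower corner of the averaging rectangle. For $0<\chi<1$, introduce coordinates $(\xi,\eta)$ by
$$
\delta_\sigma=\delta_\sigma^-+W_\sigma(\chi\xi+\eta),\qquad
\delta_\pi=\delta_\pi^-+W_\pi[(1-\chi)\xi-\eta].
$$
The Jacobian has modulus $W_\sigma W_\pi$. The rectangle lies in the strip $-\chi\le\eta\le1-\chi$, which has unit width in $\eta$. Since $U\ge0$, we may extend the integral to the whole strip and apply Eq. (C3) at each $\eta$. With Eq. (C4), this gives
$$
\overline{\langle U\rangle}\le\inf_{0<\chi<1}\left(\frac{X_\sigma m_\sigma}{\chi}+\frac{X_\pi m_\pi}{1-\chi}\right)
=\left(\sqrt{X_\sigma m_\sigma}+\sqrt{X_\pi m_\pi}\right)^2. \tag{C5}
$$
In the strong-field limit, $U\ge0$ directly gives $\overline{\langle U\rangle}\le X_\nu m_\nu$ on any set of measure $W_\nu$.

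*Sum over beams.* By the Cauchy–Schwarz inequality, the power of $S\mathbf a$ in the hemisphere $n_z>0$ is at least $|t|^2=e^{-U}$. Jensen's inequality gives $\overline{\langle e^{-U}\rangle}\ge\exp(-\overline{\langle U\rangle})$. Applying this to the extraordinary beams (A5), we obtain
$$
\overline{\langle T_e\rangle}\ \ge\ \sum_Cw_C\exp\left[-\left(\sqrt{X_\sigma m_\sigma^C}+\sqrt{X_\pi m_\pi^C}\right)^2\right], \tag{C6}
$$
where $m_\nu^C=\int_Cd\Omega\,|\Pi_\nu\mathbf u_e|^2\big/\int_Cd\Omega\,n_z$. The right-hand side does not depend on $R$. As the cells shrink, Eq. (3) gives $m_\sigma^C\to\mu^2/n_z$ and $m_\pi^C\to(1-\mu^2)/n_z$. Bounded convergence then proves Eq. (12).

*Thick slabs.* In Eq. (13), use Eq. (B6) and substitute $\mu=y/\sqrt{X_\sigma}$. The integrand is at most $e^{-y^2}$, so dominated convergence gives, at fixed $X_\pi$ and $\beta\neq0$,
$$
\lim_{X_\sigma\to\infty}\sqrt{X_\sigma}\,F=\frac1{2\sqrt\pi}\int_{-\pi/2}^{\pi/2}d\varphi\,(\sin\beta\cos\varphi)^{3/2}\operatorname{erfc}\sqrt{\frac{X_\pi}{\sin\beta\cos\varphi}}. \tag{C7}
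$$
For $X_\pi=0$ this equals $C_0\sin^{3/2}\beta/(2\sqrt\pi)$, which proves Eq. (14).

For $X_\sigma=0$, substitute $y=X_\pi(1-|\mu|)$. The integrand is then at most $e^{-y}$. Only the pole $\mu=1$ contributes to the limit, and for $\beta\ne\pi/2$,
$$
\lim_{X_\pi\to\infty}X_\pi F(0,X_\pi)=\cos\beta\int_0^\infty e^{-2y/\cos\beta}dy=\tfrac12\cos^2\beta. \tag{C8}
$$
This proves Eq. (15).

Finally, for $\beta\ne0$ the function $\sqrt X\,F(X,1)$ is continuous and positive on $X\ge1$, and has a positive limit by Eq. (C7). Its infimum $c(\beta)$ is therefore positive. Since $F$ decreases with $X_\pi$, we have $F\ge c(\beta)/\sqrt{X_\sigma}$ whenever $X_\pi\le1\le X_\sigma$. This is Eq. (16).
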